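\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\calO}{\mathcal O}
\newcommand{\frakN}{\mathfrak N}
\newcommand{\frakP}{\mathfrak P}
\newcommand{\frakX}{\mathfrak X}
\newcommand{\fraka}{\mathfrak a}
\newcommand{\frakb}{\mathfrak b}
\newcommand{\frakd}{\mathfrak d}
\newcommand{\frakf}{\mathfrak f}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\frako}{\mathfrak o}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\frakq}{\mathfrak q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
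\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\smx}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{lem}{Lemma}
\numberwithin{lem}{section}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary 1}
\newtheorem*{cord}{Corollary 2}
\newtheorem*{exe}{Example 3}
\numberwithin{equation}{section}

\begin{document}

\title{Eisenstein congruences, multiplicity one,\\ and twisted $L$-values of Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a congruence of Hecke eigenvalues between a Hilbert cusp form and an Eisenstein series of parallel weight 2 forces a congruence, to the same modulus, between the central values of their odd twists. The totally real field $F$ and the level are arbitrary. The prime must be unramified in $F$, prime to the level, and larger than $[F:\Q]+1$.
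\end{abstract}

Mazur proved that the weight 2 Eisenstein series of prime level $N$ is congruent to a cusp form modulo the primes dividing the numerator of $\frac{N-1}{12}$ \cite{mazur1}. He then showed that the congruence passes to the central values of odd twists \cite{mazur2}, so that class numbers can detect their nonvanishing. Over $\Q$, this second theorem was extended by Stevens, Vatsal and Heumann--Vatsal \cite{stevens,vatsal,hv}. It is the analytic input for the work of Greenberg and Vatsal on the main conjecture at Eisenstein primes \cite{gv}.

Martin \cite{martin} used the mass formula for a definite quaternion algebra to construct Eisenstein congruences over totally real fields. He also obtained congruences of $L$-values, assuming that the quaternionic form attached to the cusp form is congruent to a constant function. He left open whether a congruence of Hecke eigenvalues alone forces a congruence of $L$-values.

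In this article we show that it does. Throughout, $F$ is a totally real field of degree $d\ge2$, the level is an ideal $\frakN$, and $p$ is a prime such that
\begin{equation}\tag{H}
p\ge d+2,\qquad p\text{ is unramified in }F,\qquad (p,\frakN)=1.
\end{equation}
In particular $p\ge5$. We first state the result for squarefree level. Arbitrary levels and characters are treated in Theorem \ref{thm:L}.

\begin{thma}
Let $f$ be a Hilbert newform of parallel weight $2$, squarefree level $\frakN$ and trivial character, with Hecke eigenvalues $a_\ell$. Let $\frakp$ be a prime of $\Q(f)$ above $p$, let $r\ge1$, and suppose
\[ a_\ell\equiv 1+N\ell \pmod{\frakp^r}\qquad\text{for all primes }\ell\nmid\frakN. \]
Then there is a period $\Omega_f\in\C^\times$ with the following property. For every totally odd Hecke character $\chi$ of finite order with $\chi\not\equiv\theta^{\pm1} \bmod\frakp$, the number
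$L^\alg(1,f,\chi)=G(\chi)L(1,f,\chi)/\Omega_f$ is algebraic and $\frakp$-integral, and
\[ L^\alg(1,f,\chi)\equiv L(0,\chi)\,L(0,\bar\chi)\prod_{\frakq\mid\frakN}\bigl(1-a_\frakq\chi(\frakq)\bigr)\pmod{\frakp^r}. \]
\end{thma}

Here $\frakp$ is extended to $\overline\Q$, $G(\chi)$ is the Gauss sum \eqref{eq:gauss}, and $\theta$ is the Teichm\"uller character, so $\theta(\ell)\equiv N\ell$. We put $\chi(\frakq)=0$ when $\chi$ is ramified at $\frakq$. The excluded characters are those for which the abelian $L$-values can have denominators; none of them is quadratic. The period $\Omega_f$ is canonical in the usual sense: it makes the totally odd cohomology class of $f$ integral and primitive.

The closest earlier result is due to Hirano \cite[Thm 0.1]{hirano1}, who also works under (H). He proves a congruence modulo the first power of the prime, for twists whose conductor is divisible by the level. He assumes that $F$ has narrow class number 1, that certain Iwasawa $\mu$-invariants vanish, and that three localized cohomology groups are torsion free. He also requires the character of $f$ to be nontrivial and primitive of conductor $\frakN$, and imposes a condition on an eigenvalue at $\frakN$. We need none of these hypotheses. Note that the condition on the character excludes all the forms in Theorem A and in \cite{martin}.

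We record some consequences for the form $f$ of Theorem A. For a CM extension $K/F$, write $\eta_K$ for its quadratic character, $\frakd_{K/F}$ for its discriminant, $w_K$ for its number of roots of unity and $Q_K\in\{1,2\}$ for its unit index. Put $L(s,f_K)=L(s,f)L(s,f,\eta_K)$.

\begin{corc}
The number $L^\alg(1,f,\eta_K)$ is a $\frakp$-adic unit if and only if $p\nmid h_K/h_F$ and $\eta_K(\frakq)\ne a_\frakq$ for all $\frakq\mid\frakN$. In that case $L(1,f,\eta_K)\neq0$.

If $L(1,f)\ne0$, there is $\Omega'_f\in\C^\times$ such that
\[ \sqrt{N\frakd_{K/F}}\;\frac{L(1,f_K)}{\Omega'_f}\equiv\Bigl(\frac{h_K}{h_FQ_Kw_K}\Bigr)^2\pmod{\frakp^r} \]
for every $K$ with $\eta_K(\frakq)=-a_\frakq$ for all $\frakq\mid\frakN$.
\end{corc}

The nonvanishing holds for \emph{every} form congruent to the Eisenstein series, whereas \cite[Prop 3.1]{martin} gives $L(1,f_K)\ne0$ for some such form, depending on $K$. The second statement is Martin's congruence for the trivial class character, with no assumption on the quaternionic form.

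Let $F_\infty$ be the cyclotomic $\Z_p$-extension of $F$, and $s_\frakq$ the number of its primes above $\frakq$. Let $\mu^-(K)$ and $\lambda^-(K)$ be the classical minus Iwasawa invariants of $K$.

\begin{cord}
Suppose $K/F$ is unramified above $p$ and $\mu^-(K)=0$. Then the Selmer group of $f\otimes\eta_K$ over $F_\infty$ is cotorsion. Its characteristic power series and the $p$-adic $L$-function of $f\otimes\eta_K$, normalized by $\Omega_f$, both have
\[ \mu=0,\qquad \lambda=2\lambda^-(K)+\sum_{\frakq\mid\frakN,\ \eta_K(\frakq)=a_\frakq}s_\frakq. \]
Hence either divisibility in the main conjecture for $f\otimes\eta_K$, even after inverting $p$, implies the whole conjecture.
\end{cord}

The hypothesis $\mu^-(K)=0$ holds when $K$ is abelian over $\Q$ \cite{fw}. Comparisons of this kind were made in \cite{gv} over $\Q$, and in \cite{hirano2} on the basis of \cite{hirano1}.

\begin{exe}
Let $F=\Q(\sqrt5)$ and let $\frakq$ be a prime of norm $41$. There is a newform $f$ of level $\frakq$ such that $L(1,f,\eta_K)\ne0$ for every CM extension $K/F$ with $7\nmid h_K$ in which $\frakq$ is not inert. One such field is $\Q(\zeta_5)$.
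\end{exe}

Indeed, a definite Eichler order of level $\frakq$ has mass $\frac{42}{60}$, so \cite[Thm 2.1]{martin} gives a form which is Eisenstein mod 7. It is new, since there are no weight 2 cusp forms of level one over $F$. The Eisenstein series with eigenvalue 1 at $\frakq$ has constant term $-\frac13$, so Lemma \ref{lem:q} forces $a_\frakq=-1$. Now Corollary 1 applies.

\medskip
Theorem A rests on a multiplicity one theorem, which holds at every level. Let $Y$ be the Hilbert modular variety of level $\frakN$, and $\calO$ a sufficiently large $p$-adic coefficient ring. The $d$ partial complex conjugations split the homology of $Y$ according to characters $\epsilon$ of $\{\pm1\}^d$. Each Eisenstein series determines one such character; in Theorem A it is the totally odd one.

\begin{thmb}
Let $E$ be an Eisenstein eigenform of parallel weight $2$ and level $\frakN$, with sign $\epsilon$. Let $\T_\frakm$ be the local factor containing $E$ of the Hecke algebra of all modular forms of this weight and level. Then $H_d(Y,\calO)^\epsilon_\frakm$ modulo torsion is free of rank one over $\T_\frakm$.
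\end{thmb}

As a result, the twisted $L$-values of all the forms congruent to $E$ are the eigenvalues of a single element of $\T_\frakm$, and the congruences follow.

The restriction (H) is essential to our method. In particular we say nothing about $p=2,3$, which \cite{martin} allows. We also do not treat twists of other signs or nontrivial class characters of CM fields, and we do not decide when the quaternionic form is congruent to a constant.

\medskip
The paper is organized as follows. Section \ref{sec1} recalls Hilbert modular forms and their complex cohomology.

In Section \ref{sec2} we construct a Hecke equivariant map from integral $q$-expansions to integral cohomology, and prove Theorem B. The combination of the $q$-expansion principle with integral $p$-adic Hodge theory goes back to Mazur \cite{mazur1} and Faltings--Jordan \cite{fj}. It was applied to Hilbert modular varieties by Dimitrov \cite{dimitrov}, and to the present problem by Hirano. Splitting ordinary cohomology by an element of inertia is also a familiar device; see \cite{ohta}. We construct one map on the whole lattice of forms before reducing mod $p$, and compute its kernel mod $p$ with the Cartier operator. This is why torsion in cohomology plays no role.

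In Section \ref{sec3} we pass to $L$-values. Modular symbols have two ends, and we remove the contribution of each by depleting at an auxiliary prime. This replaces Hirano's hypotheses on the boundary and on the conductor of $\chi$.

\section{Hilbert modular forms}\label{sec1}

Let $\frako$, $\frakd$ and $\Delta$ be the ring of integers, the different and the discriminant of $F$. Let $\A$ be its adeles, and $\hat F$ its finite adeles. We fix an isomorphism $\C\simeq\C_p$, and integrality always refers to the $p$-adic absolute value. Put $W=W(\overline\F_p)$. Let $\calO$ be the ring of integers in a finite extension of $W[1/p]$, with maximal ideal $\frakP$. We take $\calO$ large enough to contain the Hecke eigenvalues and character values that occur. All our constructions commute with enlarging it.

Put $\frakX=(\C\setminus\R)^d$ and
\[ Y=\GL_2(F)\backslash\bigl(\frakX\times\GL_2(\hat F)\bigr)/K_1(\frakN), \]
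where $K_1(\frakN)$ consists of the matrices in $\GL_2(\hat\frako)$ with bottom row $\equiv(0,1)\bmod\frakN$. By (H), $\PGL_2(F)$ has no element of order $p$. So cohomology with coefficients in $\calO$ is computed by invariant cochains on $\frakX\times\GL_2(\hat F)/K_1(\frakN)$.

We regard the space $M_2(\frakN)$ of parallel weight 2 forms as the space of invariant holomorphic $d$-forms. At $(z,\diag(t,1))$, with $t\in\hat F^\times$ and all $\mathrm{Im}\,z_j>0$, a form has the expansion
\begin{equation}\label{eq:fourier}
g=(2\pi i)^d\,|t|\Bigl(a_0(t,g)+\sum_{\xi\gg0}a(\xi t\frakd,g)\,e^{2\pi i\Tr(\xi z)}\Bigr)dz_1\wedge\dots\wedge dz_d,
\end{equation}
where $a(\frakb,g)=0$ unless the ideal $\frakb$ is integral. Let $M$ be the lattice of forms all of whose coefficients, including the $a_0(t,g)$, lie in $\calO$.

Matrices in $\GL_2(\hat F)$ act on forms and cochains by right translation. For a prime $v$ with uniformizer $\varpi$, put
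\[ U_v=\sum_{b\bmod v}\smx{\varpi}{b}{0}{1},\qquad V_v=Nv^{-1}\smx{\varpi^{-1}}{0}{0}{1},\qquad S_v=\smx{\varpi}{0}{0}{\varpi}. \]
On coefficients, $U_v$ and $V_v$ replace $a(\frakb)$ by $a(\frakb v)$ and $a(\frakb v^{-1})$. The Hecke operators are $S_v$ and $T_v=U_v+Nv\,V_vS_v$ for $v\nmid\frakN$, and $T_v=U_v$ for $v\mid\frakN$. They preserve $M$ \cite[Thm 2.2]{hida}, and we let $\T\subset\mathrm{End}(M)$ be the $\calO$-algebra they generate.

An \emph{eigenform} is an eigenvector for all of these operators with $a(\frako,g)=1$. Its $S_v$-eigenvalue is denoted $\nu_g(v)$, and $L(s,g,\chi)=\sum a(\frakb,g)\chi(\frakb)N\frakb^{-s}$. A subscript $\frakm$ denotes localization at a system of eigenvalues mod $\frakP$.

\begin{lem}\label{lem:q}
(a) Let $\fraka$ be an ideal of $\calO$. If $g\in M_2(\frakN)$ has $a(\frakb,g)\in\fraka$ for all nonzero $\frakb$, then $g\in\fraka M$.

(b) Let $g$ be an eigenform, with maximal ideal $\frakm\subset\T$. Then $(M/\frakP M)[\frakm]$ is spanned by $g$, and $\Hom(M_\frakm,\calO)$ is free over $\T_\frakm$ with basis $a(\frako,\cdot)$.
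\end{lem}

\begin{proof}
If (a) fails, then a multiple of $g$ reduces to a mod $p$ form whose $q$-expansion on some component is a nonzero constant. The kernel of the $q$-expansion map on the ring of mod $p$ forms is generated by the elements $h-1$, for $h$ a partial Hasse invariant \cite{goren}. The group of weights modulo the weights of these invariants is the character group of $(\frako/p)^\times$. So parallel weight 2 would define the trivial character. But it defines the square of the norm to $\F_p^\times$, which is nontrivial because $p\ge5$ is unramified.

If $g'\in(M/\frakP M)[\frakm]$, the Hecke relations give $a(\frakb,g')\equiv a(\frako,g')a(\frakb,g)$ for all $\frakb$. So $g'=a(\frako,g')g$ by (a). By Nakayama's lemma $a(\frako,\cdot)$ generates the dual of $M_\frakm$, and this dual is a faithful $\T_\frakm$-module.
\end{proof}

We turn to cohomology. Let $L\subset H^d(Y,\C)$ be $(2\pi i)^d$ times the image of $H^d(Y,\calO)$, and write $[g]$ for the class of a form $g$. For $\sigma\in\{\pm1\}^d$, let $c_\sigma$ conjugate the coordinates $z_j$ with $\sigma_j=-1$. These involutions of $Y$ commute with the Hecke operators. For a character $\epsilon$ of $\{\pm1\}^d$, the projection $x\mapsto x^\epsilon=2^{-d}\sum\epsilon(\sigma)c_\sigma^*x$ preserves $L$.

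Let $B\subset\GL_2$ be the upper triangular subgroup. The cusps of $Y$ correspond to the components of $B(F)\backslash(\frakX\times\GL_2(\hat F))/K_1(\frakN)$. This space is fibered by the orbits of the unipotent radical, which are $d$-dimensional tori. By the \emph{residues} of a class in $H^d(Y,\C)$ we mean its integrals over these tori. The residues of $[g]$ are nonzero multiples of the constant terms of $g$.

By Harder's theorem (\cite{harder}, or \cite[Ch III]{freitag}),
\begin{equation}\label{eq:harder}
H^d(Y,\C)=H_\cusp\oplus H_\alg\oplus\{[g]:g\text{ an Eisenstein series}\},
\end{equation}
and $H_\cusp\oplus H_\alg$ is the space of classes with zero residues. For each $\epsilon$, the map $g\mapsto[g]^\epsilon$ identifies the cusp forms with $H_\cusp^\epsilon$. The space $H_\alg$ is spanned by the classes
\begin{equation}\label{eq:alg}
(\nu\circ\det)\bigwedge_{j\in J}\frac{dx_j\wedge dy_j}{y_j^2},\qquad |J|=d/2,
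\end{equation}
where $\nu$ is a narrow class character. These are combinations of products of Chern classes of line bundles.

An Eisenstein eigenform $E$ has $a(v,E)=\psi_1(v)+\psi_2(v)Nv$ for $v\nmid\frakN$. Here $\psi_1,\psi_2$ are finite order Hecke characters, unramified outside $\frakN$, with the same component at infinity. We call $(\psi_1,\psi_2)$ the \emph{type} of $E$, and
\[ \epsilon(\sigma)=\psi_{1,\infty}(\sigma)\,\sigma_1\cdots\sigma_d \]
its \emph{sign}.

\begin{lem}\label{lem:rational}
Let $E$ be an Eisenstein eigenform with maximal ideal $\frakm$ and sign $\epsilon$. Then $g\mapsto[g]^\epsilon$ is a Hecke equivariant isomorphism $M_\frakm\otimes\C\to L^\epsilon_\frakm\otimes\C$, and $[g]^\epsilon$ has the same residues as $[g]$.
\end{lem}

\begin{proof}
The constant term of an Eisenstein series of type $(\psi_1,\psi_2)$ is $\phi(z,h)\,dz$, where $\phi$ is locally constant and $\phi(z,\diag(t,1)h)=\psi_1(t)|t|\phi(z,h)$. Invariance under $\diag(\alpha,1)$, for $\alpha\in F^\times$ of sign $\sigma$, gives $\phi(c_\sigma z,h)=\epsilon(\sigma)\phi(z,h)$. Thus the residues of an Eisenstein series transform by its sign.

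Suppose the type $(\psi_1',\psi_2')$ occurs in $M_\frakm$. Then $\psi'_1+\psi'_2\theta\equiv\psi_1+\psi_2\theta\bmod\frakP$. As $\theta$ is ramified above $p$ and the other characters are not, $\psi_1'\equiv\psi_1$. Since $p$ is odd, this type also has sign $\epsilon$. In the same way, a class \eqref{eq:alg} belongs to $\frakm$ only if $\nu\equiv\psi_1$. Its sign is then $\psi_{1,\infty}(\sigma)\prod_{j\in J}\sigma_j$, which is not $\epsilon$. The lemma now follows from \eqref{eq:harder}.
\end{proof}

\section{Multiplicity one at Eisenstein primes}\label{sec2}

The map in Lemma \ref{lem:rational} does not respect the lattices, since cusp forms have periods. We now construct one that does. The first step is a general statement in $p$-adic Hodge theory.

Let $X$ be a smooth proper $W$-scheme of relative dimension $d\le p-2$, and $Z\subset X$ a relative divisor with normal crossings, both defined over a finite unramified extension of $\Z_p$. Let $U$ be the generic fiber of $X\setminus Z$, let $\overline U$ be its base change to an algebraic closure, and let $I$ be the absolute Galois group of $W[1/p]$. Put
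\[ M_X=H^0(X,\Omega^d(\log Z)),\qquad H=H^d_{\text{\'et}}(\overline U,\Z_p(d))/\text{torsion}. \]
We use three known results.

\begin{itemize}
\item[(FL)] \cite{fl} Fontaine--Laffaille modules $(D,\Fil^i,\varphi_i)$ of finite type over $W$, with filtration in $[0,p-2]$, form an abelian category. There is an exact, fully faithful covariant functor $\mathbf T$ from it to $\Z_p[I]$-modules, whose essential image is closed under subquotients. If the filtration of $D$ jumps only at $d$, then $\mathbf T(D)(d)=D^{\varphi_d=1}$ with trivial action, and $\mathbf T(D)(d)\otimes W=D$.

\item[(F)] \cite[Thms 4.1, 5.3]{faltings} The group $H^d(X,\Omega^\bullet(\log Z))$ is such a module, with $\Fil^d=M_X$ and $\Fil^{d+1}=0$. Its image under $\mathbf T$ is $H^d_{\text{\'et}}(\overline U,\Z_p)$. The corresponding statements hold mod $p$.

\item[(N)] \cite{niziol} After inverting $p$, this comparison extends to Voevodsky motives. In particular it is compatible with finite correspondences and with residue maps.
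\end{itemize}

\begin{prop}\label{prop:phi}
There are a torsion free quotient $\pr:H\to H^\tp$, on which $I$ acts trivially, and a $W$-linear map $\Phi:M_X\to H\otimes W$, with the following properties.
\begin{itemize}
\item[(i)] After inverting $p$, $\Phi$ commutes with the finite correspondences of $U$.
\item[(ii)] At a point where $d$ branches of $Z$ meet, $m$ and $\Phi(m)$ have the same residue.
\item[(iii)] $\pr\,\Phi(m)\equiv0\bmod p$ if and only if $m\bmod p$ is killed by a power of the Cartier operator.
\end{itemize}
\end{prop}

\begin{proof}
Let $D$ be $H^d(X,\Omega^\bullet(\log Z))$ modulo torsion. It is a Fontaine--Laffaille module with $\mathbf T(D)(d)=H$. As $M_X$ is torsion free, it is identified with the direct summand $\Fil^dD$. Put $C=p^d\varphi_0^{-1}$ on $D[1/p]$. Every element of $D$ is a sum $\sum\varphi_i(x_i)$ with $x_i\in\Fil^iD$, and
\[ C\Bigl(\sum_{i=0}^d\varphi_i(x_i)\Bigr)=\sum_{i=0}^dp^{d-i}x_i. \]
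So $C$ preserves $D$, and mod $p$ it sends this element to $x_d$.

On the special fiber, the divided Frobenius maps induce the inverse Cartier isomorphisms \cite[\S\S2, 4.2]{di}. Thus the edge map from degree $d$ de Rham cohomology to $H^0(\mathcal H^d)$ kills $\varphi_i(x_i)$ for $i<d$, and sends $\varphi_d(x_d)$ to the inverse Cartier image of $x_d$. It follows that $C$ acts on $M_X/p\subset D/p$ as the Cartier operator.

By Fitting's lemma, $D$ is the direct sum of a part $D^\nil$ on which $C$ is topologically nilpotent and a part on which $C$ is bijective. Give $D^\tp=D/D^\nil$ the filtration which jumps only at $d$, with $\varphi_d=C^{-1}$. The projection $D\to D^\tp$ is a morphism of Fontaine--Laffaille modules. Applying $\mathbf T$ and twisting gives an exact sequence
\[ 0\to H^\nil\to H\xrightarrow{\ \pr\ }H^\tp\to0,\qquad H^\tp\otimes W=D^\tp, \]
with $I$ acting trivially on $H^\tp$. No Jordan--H\"older factor of $H^\nil/p$ is trivial. Indeed, by (FL) such a factor would come from a nonzero subquotient of $D^\nil/p$ on which $C$ is bijective.

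By the Schur--Zassenhaus theorem, there is a closed subgroup $I'\subset I$ mapping isomorphically onto the tame quotient. Its order is prime to $p$, so taking $I'$-invariants is exact. Wild inertia acts trivially on the Jordan--H\"older factors of $H^\nil/p$, so these have no $I'$-invariants. Hence $\pr:H^{I'}\to H^\tp$ is an isomorphism. Define $\Phi$ to be the composite
\[ M_X\subset D\longrightarrow D^\tp=H^\tp\otimes W\xrightarrow{\ \sim\ }H^{I'}\otimes W\subset H\otimes W. \]

Property (iii) holds because the kernel of $D/p\to D^\tp/p$ is the part on which $C$ is nilpotent. After inverting $p$, each arrow defining $\Phi$ is functorial in the crystalline representation $H[1/p]$, so (N) gives (i). The residue is a morphism from $H[1/p]$ to the trivial representation, for which the same construction gives the identity map. This proves (ii), where we absorb into $\Phi$ the universal sign coming from the normalization of the comparison isomorphism.
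\end{proof}

We apply this to a cover of $Y$. The components of $Y$ are quotients of a product of upper half planes by groups $\Gamma_t$, where $t$ runs over ideles prime to $p$ representing the narrow class group. We include one with $t\frakd=\frako$. Modulo scalars, $\Gamma_t$ contains the congruence subgroup $\SL_2(F)\cap\frako^\times\Gamma_t$ with index a power of 2. Choose a large rational prime $n$ which splits completely in $F$ and satisfies $n\not\equiv0,\pm1\bmod p$. This is possible by (H). Adding full level $n$ to these congruence subgroups, we write $Y=U/\Pi$, where $U$ has neat level prime to $p$ and $\Pi$ is a finite group of order prime to $p$.

The variety $U$ has a toroidal compactification $(X,Z)$ over $W$ of the kind considered above \cite{rapoport,lan}. The action of $\Pi$ and the Hecke correspondences are defined over $W[1/p]$. At the cusp $\infty$ of each component, $(2\pi i)^d|t|\,dz$ is a $p$-adic unit times $d\log q_1\wedge\dots\wedge d\log q_d$, where the $q_j$ are toric coordinates. So the Koecher and $q$-expansion principles give $M=(M_X\otimes_W\calO)^\Pi$. Since $p\nmid|\Pi|$, we also have $L=(H\otimes\calO)^\Pi$, where $\Z_p(d)$ is identified with $(2\pi i)^d\Z_p$.

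Proposition \ref{prop:phi} therefore gives a Hecke equivariant map $\Phi:M\to L$. The small tori around the deepest points of $Z$ are the unipotent tori at the cusps. Hence $\Phi(g)$ and $[g]$ have the same residues. Write $\Phi^\epsilon(g)=\Phi(g)^\epsilon$.

\begin{thm}\label{thm:mult}
Let $E$ be an Eisenstein eigenform with maximal ideal $\frakm$ and sign $\epsilon$. Then $\Phi^\epsilon:M_\frakm\to L_\frakm^\epsilon$ is an isomorphism. For each eigenform $g\in M_\frakm$ there is $\Omega(g)\in\C^\times$ such that
\begin{equation}\label{eq:period}
\Phi^\epsilon(g)=\frac{(2\pi i)^d}{\Omega(g)}\,[g]^\epsilon,
\end{equation}
and $\Omega(g)=(2\pi i)^d$ when $g$ is an Eisenstein series.
\end{thm}

\begin{proof}
An eigenform spans its eigenspace in $M_2(\frakN)$. So Lemma \ref{lem:rational} gives $\Phi^\epsilon(g)=c[g]^\epsilon$ for some $c\in\C$. If $g$ is Eisenstein, then $\Phi^\epsilon(g)$ and $[g]^\epsilon$ have the same nonzero residues, and $c=1$.

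We claim that $\Phi^\epsilon(E)\notin\frakP L$. The Cartier operator acts on $q$-expansions by
\[ \sum b_\xi q^\xi\longmapsto\sum b_{p\xi}^{1/p}q^\xi. \]
Since $a(p^j\frako,E)\equiv\psi_1(p\frako)^j$ is a unit for every $j$, no power of it kills $E\bmod\frakP$. By Proposition \ref{prop:phi}(iii), $\pr\,\Phi(E)\not\equiv0\bmod\frakP$.

The class $\Phi(E)-\Phi^\epsilon(E)$ has zero residues and Eisenstein eigenvalues, so it lies in $H_\alg$. Being spanned by algebraic classes of codimension $d/2$, this subspace of $H\otimes\C$ is acted on by an open subgroup of $I$ through the $(d/2)$-th power of the cyclotomic character. So $\pr$ kills it. Thus $\pr\,\Phi^\epsilon(E)=\pr\,\Phi(E)$, which proves the claim.

The kernel of $\Phi^\epsilon$ on $M_\frakm/\frakP M_\frakm$ is a $\T_\frakm$-submodule. If it were nonzero, it would contain a nonzero element killed by $\frakm$, and hence would contain $E$ by Lemma \ref{lem:q}(b). So $\Phi^\epsilon$ is injective mod $\frakP$. The two lattices have the same rank by Lemma \ref{lem:rational}, so $\Phi^\epsilon$ is an isomorphism. In particular $c\neq0$ for every $g$.
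\end{proof}

Modulo torsion, $H_d(Y,\calO)^\epsilon_\frakm$ is dual to $L^\epsilon_\frakm$. So Theorem B follows from Theorem \ref{thm:mult} and Lemma \ref{lem:q}(b). Note also that $[g]^\epsilon/\Omega(g)$ is a primitive integral class, since $g$ is primitive in $M$.

\section{Twisted $L$-values}\label{sec3}

Let $\chi$ be a finite order Hecke character of conductor $\frakf$. Let $\mathbf e$ be the character of $\A/F$ equal to $e^{2\pi i\Tr}$ at infinity, and let $\hat\frako^\times(\frakf)$ be the group of units congruent to 1 mod $\frakf$. For $\beta\in\hat F^\times$ generating $(\frakf\frakd)^{-1}$, put
\begin{equation}\label{eq:gauss}
G(\chi)=\sum_{u\in\hat\frako^\times/\hat\frako^\times(\frakf)}\chi(u\beta)\,\mathbf e(u\beta).
\end{equation}
For an eigenform $g$ and $v\nmid\frakN$, put $P_v(g,X)=1-a(v,g)X+\nu_g(v)Nv\,X^2$.

The cycles which compute $L(1,g,\chi)$ are not compact, so they do not pair with $H^d(Y,\calO)$. The next proposition repairs this at the cost of two Euler factors.

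\begin{prop}\label{prop:symbol}
Let $\epsilon=\chi_\infty$, and let $\ell,\ell'$ be distinct primes not dividing $p\frakN\frakf$. There is a linear form $\Lambda$ on $H^d(Y,\C)$ with $\Lambda(L)\subset\calO$ such that
\[ \Lambda([g]^\epsilon)=P_\ell\Bigl(g,\frac{\chi(\ell)}{N\ell}\Bigr)\,P_{\ell'}\Bigl(g,\frac{1}{\nu_g(\ell')\chi(\ell')N\ell'}\Bigr)\,\frac{G(\chi)L(1,g,\chi)}{(2\pi i)^d} \]
for every eigenform $g$ for which $L(s,g,\chi)$ is holomorphic at $s=1$.
\end{prop}

\begin{proof}
Let $K'$ be the subgroup of $K_1(\frakN)$ whose lower left entry is divisible by $\ell^2\ell'^2$, and $Y'$ the variety of level $K'$. For $v\in\{\ell,\ell'\}$, put
\[ Y_v=B(F)\backslash\bigl(\frakX\times\{h\in\GL_2(\hat F):h_v\in B(F_v)K'_v\}\bigr)/K'. \]
Let $H^*_\rel$ be the relative cohomology, with coefficients in $\calO$, of the natural map $Y_\ell\sqcup Y_{\ell'}\to Y'$. The double coset defining $U_v$ has upper triangular representatives. So $U_\ell$ and $U_{\ell'}$ act on the cochains of all three spaces, and commute. They therefore act on the long exact sequence of the pair, whose terms are finitely generated over $\calO$.

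\smallskip\noindent
\emph{Step 1: $U_v$ is invertible on $H^*(Y_v,\calO)$.}
Identify $B(F_v)K'_v/K'_v$ with $B(F_v)/B(\frako_v)$, and let $\gamma=\diag(\varpi,1)$. Replacing $B(\frako_v)$ by $\gamma B(\frako_v)\gamma^{-1}$ defines a covering $\tilde Y_v\to Y_v$ of degree $Nv$. Translation by $\gamma$ identifies the cohomology of $Y_v$ with that of $\tilde Y_v$, and $U_v$ is this isomorphism followed by the transfer. The two spaces are fibered by unipotent tori over the same base, and on fibers the covering is an isogeny of degree $Nv$. As $Nv$ is prime to $p$, pullback is an isomorphism on cohomology, and hence so is the transfer.

\smallskip\noindent
\emph{Step 2: lifting to relative cohomology.}
On forms and cochains of level prime to $v$, put
\[ \delta_v=1-V_vU_v=1-V_vT_v+Nv\,V_v^2S_v. \]
The second expression shows that $\delta=\delta_\ell\delta_{\ell'}$ maps $H^d(Y,\calO)$ to $H^d(Y',\calO)$. Since $U_vV_v=1$, its image is killed by $U_\ell$ and $U_{\ell'}$.

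In each term of the long exact sequence, take the direct summand on which both operators are topologically nilpotent. By Step 1 this summand is zero for $Y_\ell$ and $Y_{\ell'}$. So the summands of $H^d_\rel$ and $H^d(Y',\calO)$ are isomorphic, and $\delta$ lifts to a map
\[ \tilde\delta:H^d(Y,\calO)\to H^d_\rel. \]
Over $\C$, any lift of $\delta x$ which is killed by $U_\ell$ and $U_{\ell'}$ equals $\tilde\delta x$.

We can describe $\tilde\delta[g]^\epsilon$ explicitly. The operator $V_vU_v$ is an average of unipotent translations at $v$. These do not change the constant term at points with $h_v\in B(F_v)$. So $\delta g$ has zero constant term on $Y_\ell$ and on $Y_{\ell'}$. The flow $x+iy\mapsto x+ie^\tau y$ on $Y_v$ commutes with the Hecke operators and with the $c_\sigma$, and $(\delta g)^\epsilon$ decays exponentially as $\tau\to\infty$. Integrating along the flow gives a primitive $\kappa_v$ of $(\delta g)^\epsilon$ on $Y_v$ with the same decay. The relative cocycle $((\delta g)^\epsilon,\kappa_\ell,\kappa_{\ell'})$ is killed by $U_\ell$ and $U_{\ell'}$, so it represents $\tilde\delta[g]^\epsilon$.

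\smallskip\noindent
\emph{Step 3: the cycle.}
Let $w=\smx0{-1}10$. Define $h\in\GL_2(\hat F)$ by $h_{\ell'}=w$, by $h_v=\smx1{b_v}01$ for $v\mid\frakf$, where $b_v$ generates $\frakf^{-1}\frako_v$, and by $h_v=1$ elsewhere. Orient the $d$-manifold $\mathcal C=F^\times\backslash\A^\times/\hat\frako^\times(\frakf)$ by $\prod dy_j/y_j$. For an idele $\alpha=(y,t)$, with $y$ its infinite part, put
\[ j(\alpha)=(iy,\diag(t,1)h)\in Y'. \]
The same formula defines a lift $j_+:\mathcal C\to Y_\ell$. Multiplying on the left by $w\in\GL_2(F)$ defines a second lift $j_-:\mathcal C\to Y_{\ell'}$.

Let $\mathcal C_0$ be the compact slice $|\alpha|=1$, with its components weighted by $\chi$. The $(d-1)$-cycle $j_+\mathcal C_0-j_-\mathcal C_0$ maps to the zero chain in $Y'$. It therefore defines a relative $d$-cycle $\mathcal Z$ with coefficients in $\calO$.

The map $j_+$ follows the flow to infinity as $|\alpha|\to\infty$, and $j_-$ does so as $|\alpha|\to0$. Stokes' theorem on the two halves of $\mathcal C$ gives, for a suitable orientation of $\mathcal Z$,
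\begin{equation}\label{eq:stokes}
\langle\tilde\delta[g]^\epsilon,\mathcal Z\rangle=\int_{\mathcal C}\chi\cdot j^*(\delta g)^\epsilon=\int_{\mathcal C}\chi\cdot j^*\delta g.
\end{equation}
The last equality holds because $c_\sigma j(y,t)=j(\sigma y,t)$ and $\chi_\infty=\epsilon$.

\smallskip\noindent
\emph{Step 4: the Mellin transform.}
The function $\mathcal I(s)=\int_{\mathcal C}\chi(\alpha)|\alpha|^s\,j^*\delta g$ is entire, since the integrand decays exponentially at both ends. For large real $s$ we may compute it term by term from the nonconstant part of \eqref{eq:fourier}. Let $b$ be the adele with components $b_v$ at $v\mid\frakf$ and 0 elsewhere. Unfolding, the contribution of $g$ itself is
\[ (-1)^d\frac{\Gamma(s+1)^d}{(2\pi)^{ds}}\sum_{t\in\hat F^\times/\hat\frako^\times(\frakf)}\chi(t)|t|^{s+1}a(t\frakd,g)\,\mathbf e(tb)
=\zeta\,\frac{\Gamma(s+1)^d}{(2\pi)^{ds}}\,\Delta^{s+1}G(\chi)L(s+1,g,\chi), \]
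where $\zeta$ is a root of unity independent of $g$. Here the sum over units vanishes unless $t\frakd$ is prime to $\frakf$, because $\frakf$ is the conductor of $\chi$.

Now $\delta g=P_\ell(g,V_\ell)P_{\ell'}(g,V_{\ell'})g$. By a change of variables in $t$, each application of $V_\ell$ multiplies the integral by $\chi(\ell)N\ell^{-1-s}$. At $\ell'$ we have $w\,\diag(\varpi^{-1},1)=\varpi^{-1}\diag(\varpi,1)\,w$. So each application of $V_{\ell'}$ multiplies it by $(\nu_g\chi)(\ell')^{-1}N\ell'^{\,s-1}$. We continue analytically to $s=0$ and use \eqref{eq:stokes}. Since $\Delta$ is a unit in $\calO$, the form $\Lambda(x)=\langle\tilde\delta x,\mathcal Z\rangle/\bigl(\zeta\Delta(2\pi i)^d\bigr)$ has the required properties.
\end{proof}

We can now prove the general congruence.

\begin{thm}\label{thm:L}
Assume \textup{(H)}. Let $E\in M_2(\frakN)$ be an Eisenstein eigenform of type $(\psi_1,\psi_2)$, with maximal ideal $\frakm$. Let $\chi$ be a finite order Hecke character such that $\chi\psi_1$ is totally odd, $\chi\psi_1\not\equiv\theta$ and $\chi\psi_2\not\equiv\theta^{-1}\bmod\frakP$. Then there is an element $\mathcal L_\chi\in\T_\frakm$ whose eigenvalue on each eigenform $g\in M_\frakm$ is $G(\chi)L(1,g,\chi)/\Omega(g)$.

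In particular, suppose a cuspidal eigenform $f$ has the same Hecke eigenvalues as $E$ modulo an ideal $\fraka\subset\frakP$. Then
\[ \frac{G(\chi)L(1,f,\chi)}{\Omega(f)}\equiv\frac{G(\chi)L(1,E,\chi)}{(2\pi i)^d}\pmod{\fraka}, \]
and both sides lie in $\calO$.
\end{thm}

\begin{proof}
The sign $\epsilon$ of $E$ is $\chi_\infty$. The characters $\chi\psi_1$ and $\chi\psi_2$ are totally odd, so they are nontrivial mod $\frakP$. The same is true for the type of any Eisenstein series in $M_\frakm$. Hence $L(s,g,\chi)$ is entire for all eigenforms $g\in M_\frakm$.

For $g=E$, the two Euler factors in Proposition \ref{prop:symbol} are congruent to
\[ \bigl(1-\chi\psi_1\theta^{-1}(\ell)\bigr)\bigl(1-\chi\psi_2(\ell)\bigr)
\quad\text{and}\quad
\bigl(1-(\chi\psi_2\theta)^{-1}(\ell')\bigr)\bigl(1-(\chi\psi_1)^{-1}(\ell')\bigr). \]
All four characters are nontrivial mod $\frakP$, and a group is never the union of two proper subgroups. So we may choose $\ell$ and $\ell'$ to make both products units. As $g$ varies, the product of the two Euler factors is the eigenvalue of a polynomial in $T_\ell,S_\ell,T_{\ell'},S_{\ell'}^{-1}$. By our choice, this polynomial is a unit $u$ of the local ring $\T_\frakm$.

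The linear form $\Lambda\circ\Phi^\epsilon$ on $M_\frakm$ takes values in $\calO$. By Lemma \ref{lem:q}(b), it equals $g\mapsto a(\frako,\mathcal Lg)$ for some $\mathcal L\in\T_\frakm$. By \eqref{eq:period} and Proposition \ref{prop:symbol}, $\mathcal L_\chi=u^{-1}\mathcal L$ has the stated eigenvalues. The congruence follows because $\T_\frakm$ is generated by the Hecke operators and $\Omega(E)=(2\pi i)^d$.
\end{proof}

\begin{rem}
(a) The theorem also shows that two congruent cusp forms in $M_\frakm$ have congruent twisted $L$-values, to the full depth of their congruence.

(b) If $f$ and $E$ are congruent only away from $\frakN$, one can apply the theorem at a higher level to their images under $\prod_{v\mid\frakN}(1-V_vU_v)$. This gives the congruence with the Euler factors at $\frakN$ removed.
\end{rem}

\begin{proof}[Proof of Theorem A]
Choose $\C\simeq\C_p$ to induce $\frakp$. For $\frakq\mid\frakN$ we have $a_\frakq=\pm1$, and a Frobenius element at $\frakq$ has trace $a_\frakq(1+N\frakq)$ in the Galois representation of $f$ \cite{wiles,taylor}. By Chebotarev's theorem this trace is congruent to $1+N\frakq$ mod $\frakp^r$. So $N\frakq\equiv-1\bmod\frakp^r$ whenever $a_\frakq=-1$.

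Let $E_2$ be the level one Eisenstein series with $L$-function $\zeta_F(s)\zeta_F(s-1)$, which is holomorphic since $d\ge2$ \cite[\S3]{shimura}. Put
\[ E=\prod_{a_\frakq=1}(1-N\frakq\,V_\frakq)\prod_{a_\frakq=-1}(1-V_\frakq)\,E_2, \]
with products over $\frakq\mid\frakN$. This is an eigenform of level $\frakN$ and type $(1,1)$, and all its eigenvalues agree with those of $f$ mod $\frakp^r$. We have
\[ L(1,E,\chi)=L(1,\chi)L(0,\chi)\prod_{a_\frakq=1}\bigl(1-\chi(\frakq)\bigr)\prod_{a_\frakq=-1}\bigl(1-\chi(\frakq)N\frakq^{-1}\bigr). \]
For totally odd $\chi$, the functional equation and the identity $G(\chi)G(\bar\chi)=(-1)^dN\frakf$ give
\[ \frac{G(\chi)L(1,\chi)}{(2\pi i)^d}=c_F\,L(0,\bar\chi),\qquad c_F=\pm2^{-d}\Delta^{-1/2}, \]
where the sign depends only on $d$. Note that $c_F$ is a $\frakp$-adic unit.

Theorem \ref{thm:L} for $E_2$ shows that $L(0,\chi)L(0,\bar\chi)$ is integral, so we may replace $N\frakq^{-1}$ by $-1$ above. Theorem \ref{thm:L} for $E$ then gives the congruence, with $\Omega_f=c_F\Omega(f)$. Finally, by \cite[Thm 4.3]{shimura} the numbers $G(\chi)L(1,f,\chi)$ are algebraic multiples of one complex number. Since $\overline\Q$ is dense in $\C_p$, multiplying $\Omega_f$ by a suitable unit congruent to 1 mod $\frakp^r$ makes all the $L^\alg(1,f,\chi)$ algebraic.
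\end{proof}

\begin{proof}[Proof of Corollary 1]
As $p\ge5$ is unramified in $F$, the character $\theta$ has order $p-1>2$. So Theorem A applies to $\eta_K$, and $p\nmid w_K$. The class number formula reads $L(0,\eta_K)=2^dh_K/(h_FQ_Kw_K)$. Also $G(\eta_K)/\sqrt{N\frakd_{K/F}}$ depends only on $d$, because $\eta_K$ has root number 1. Both statements follow.
\end{proof}

\begin{proof}[Proof of Corollary 2]
Write $\eta=\eta_K$. Let $R$ be the ring of integers of $\Q(f)_\frakp$ and $\Gamma=\mathrm{Gal}(F_\infty/F)$. Since $a_v\equiv1\bmod\frakp$ for $v\mid p$, the form $f$ is ordinary.

We begin with the analytic invariants. The $p$-adic $L$-function is a bounded power series whose value at a finite order character $\rho\ne1$ of $\Gamma$ is a unit times $L^\alg(1,f,\eta\rho)$ \cite{manin}. The Deligne--Ribet series \cite{dr} has the value $L(0,\eta\rho)$, and by the class number formula its invariants are $\mu^-(K)$ and $\lambda^-(K)$. The series interpolating $1-a_\frakq\eta\rho(\frakq)$ has $\mu=0$. Its $\lambda$-invariant is $s_\frakq$ if $\eta(\frakq)=a_\frakq$, and 0 otherwise.

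For $\rho$ of large order $p^n$, the value of a nonzero bounded power series has valuation $\mu+\lambda/(p^n-p^{n-1})$. So the valuation of the right side in Theorem A, for $\chi=\eta\rho$, tends to 0. It therefore equals the valuation of the left side for large $n$, which gives the stated invariants.

The algebraic computation is that of \cite[\S2]{gv}, which we give in the language of Selmer complexes \cite{nekovar}. Let $T$ be a lattice in the Galois representation of $f$, and $\Sigma$ the set of places dividing $p\frakN\frakd_{K/F}\infty$. Let $N$ be one of $T(\eta)$, $R(\eta)(1)$ and $R(\eta)$. For $v\mid p$, let $N/N_v^+$ be its maximal torsion free unramified quotient, which has rank 1, 0 and 1 respectively \cite{wiles}. Let $\mathcal S(N)$ be the mapping fiber of
\[ R\Gamma_{\mathrm{Iw}}(F_\Sigma/F,N)\longrightarrow\bigoplus_{v\mid p}R\Gamma_{\mathrm{Iw}}(F_v,N/N_v^+). \]
Since $\eta$ is totally odd, this perfect complex has Euler characteristic 0. Since $\eta$ and $\eta\theta$ are nontrivial mod $\frakp$, it is represented by a square matrix over $R[[\Gamma]]$ in degrees 1 and 2. Let $\mathcal D(N)$ be its determinant. The reduction of $T(\eta)$ is an extension of the reductions of the other two modules, compatibly with the local conditions. Hence, up to a unit,
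\begin{equation}\label{eq:det}
\mathcal D(T(\eta))\equiv\mathcal D(R(\eta)(1))\,\mathcal D(R(\eta))\pmod\frakp.
\end{equation}

Put $A=\Hom(N,\mu_{p^\infty})$. For a finite place $w$ of $F_\infty$ above $v\in\Sigma$, put $A_w=A$ if $v\nmid p$, and $A_w=\Hom(N_v^+,\mu_{p^\infty})$ if $v\mid p$. By Poitou--Tate duality, $H^2(\mathcal S(N))$ is dual to an extension of the strict Selmer group of $A$ over $F_\infty$ by $\bigoplus_wH^0(F_{\infty,w},A_w)$.

For either module of rank one, the Selmer group and the terms above $p$ are cofinitely generated over $R$, of total corank $\lambda^-(K)$. This is classical Iwasawa theory: it follows from class field theory for $R(\eta)(1)$ and from Kummer duality for $R(\eta)$, using $\mu^-(K)=0$. By \eqref{eq:det}, $\mathcal D(T(\eta))$ has $\mu=0$, and its $\lambda$-invariant is the sum of the other two. For $T(\eta)$ the terms above $p$ are finite, and the strict Selmer group is the usual one, because the unit roots at $p$ are not roots of unity.

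It remains to compare the terms away from $p$. They have corank 0 where $\eta$ is ramified. Let $w$ lie above $\frakq\mid\frakN$, with $\eta$ unramified at $\frakq$. The two rank one modules contribute the number of elements of the list $\eta(\frakq),\ \eta(\frakq)N\frakq$ which are 1 mod $p$. The module $T(\eta)$ contributes 1 if $a_\frakq\eta(\frakq)N\frakq\equiv1$, and 0 otherwise. Since $a_\frakq=-1$ forces $N\frakq\equiv-1$, the difference is 1 if $\eta(\frakq)=a_\frakq$, and 0 otherwise. Summing over $w$ gives the same $\lambda$-invariant as on the analytic side.
\end{proof}

\end{document}
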